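# An inductive proof of the addition formula for a two-parameter family of Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink obtained from the quantum $SU(2)$ group an addition formula for a two-parameter family of $q$-Legendre polynomials of Askey–Wilson type. It is an expansion in $q$-Laguerre polynomials whose coefficients are products of two big $q$-Jacobi polynomials. We prove it by induction on the degree of the $q$-Laguerre polynomial. One contiguous relation gives a first-order recursion for the coefficients, and the two shift relations of the big $q$-Jacobi polynomials solve this recursion. The corresponding product formula follows.

## 1. Introduction

The addition formula for the Legendre polynomials reads

$$
\begin{aligned}
P_l(\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\phi)={}&P_l(\cos\theta)P_l(\cos\theta')\\
&+2\sum_{n=1}^l\frac{(l-n)!}{(l+n)!}\,P_l^n(\cos\theta)P_l^n(\cos\theta')\cos n\phi ,
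\end{aligned}
\tag{1.1}
$$

where the $P_l^n$ are the associated Legendre functions; see Askey [1, Lecture 4]. Its essential content is that every Fourier coefficient of the left side splits into a function of $\theta$ times a function of $\theta'$.

Several $q$-analogues of (1.1) are known. Rahman and Verma [11] found one for the continuous $q$-ultraspherical polynomials by analytic means. The quantum $SU(2)$ group led Koornwinder [8] to a formula for the little $q$-Legendre polynomials, and Koelink [6] to one for the big $q$-Legendre polynomials. Both are limits of Koelink's formula [5, Theorem 4.1] for a two-parameter family of Askey–Wilson polynomials, which is our subject.

The proof in [5] rests on the identification of generalised matrix elements on the quantum group with Askey–Wilson polynomials. It also needs an eigenbasis in an infinite-dimensional representation and the spectral theorem for a Jacobi operator in a tensor product. In [7, §4] the formula reappears as a formal limit of an identity for very-well-poised ${}_8\varphi_7$-series, again of quantum group origin. On the analytic side, Rahman [9] proved the little $q$-Legendre case with summation and transformation formulas. Addition formulas of $q$-Legendre type are also treated by Rahman and Tariq [10]. That paper was not available to us, and we make no detailed comparison with it.

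Here we prove the full formula of [5] by a short induction. We multiply a contiguous relation for the $q$-Laguerre polynomials by the $q$-Legendre polynomial and compare coefficients. The resulting recursion visibly preserves the product form of the coefficients. We quote only three facts: the symmetry of the Askey–Wilson polynomials in their parameters, their orthogonality when one parameter is zero, and Euler's identity for the two $q$-exponential series. No representation theory is used, nor any product formula for basic hypergeometric series.

The notation is fixed in §2. In §3 we prove three auxiliary results. They are known, and the contribution of this paper is the induction in §4 that combines them. The product formula is recorded in §5.

## 2. Orthogonal polynomials

Fix $0<q<1$, $\sigma,\tau\in\mathbb R$ and $l\in\mathbb Z_+=\{0,1,2,\dots\}$. We write $(y;q)_k=\prod_{i=0}^{k-1}(1-yq^i)$, with several arguments denoting a product as in [3], and we omit the base when it is $q$. For $x=(z+z^{-1})/2$ put $\psi_k(a)=(az,a/z)_k$, a polynomial of degree $k$ in $x$ if $a\neq0$. The Askey–Wilson polynomials are

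$$
p_n(x;a,b,c,d\mid q)=a^{-n}(ab,ac,ad)_n\sum_{k=0}^n\frac{(q^{-n},abcdq^{n-1})_k\,q^k}{(q,ab,ac,ad)_k}\,\psi_k(a).
\tag{2.1}
$$

The coefficient of $(2x)^n$ in (2.1) is $(abcdq^{n-1})_n$. The polynomial is symmetric in $a,b,c,d$; see [2] or [3, §7.5].

From now on

$$
a=q^{\frac12+\tau-\sigma},\qquad b=q^{\frac12+\sigma-\tau},\qquad c=-q^{\frac12-\sigma-\tau},\qquad d=-q^{\frac12+\sigma+\tau},
$$

so that

$$
ab=cd=q,\qquad \xi:=bc=-q^{1-2\tau},\qquad \eta:=ac=-q^{1-2\sigma}.
$$

The $q$-Legendre and $q$-Laguerre polynomials are

$$
Q=p_l(x;a,b,c,d\mid q),\qquad L_m^{(p)}=p_m(x;aq^p,b,c,0\mid q)\qquad(m,p\in\mathbb Z_+).
$$

In [5] they are called $p_l^{(0,0)}(x;q^\tau,q^\sigma\mid q)$ and $l_m^{(p)}(x;q^\tau,q^\sigma\mid q)$. As polynomials in $2x$, the $L_m^{(p)}$ are monic and $Q$ has leading coefficient $(q^{l+1})_l$.

The $L_m^{(p)}$ are continuous dual $q$-Hahn polynomials. By [4, §14.3] they satisfy

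$$
2xL_m^{(p)}=L_{m+1}^{(p)}+B_mL_m^{(p)}+\frac{h_m}{h_{m-1}}L_{m-1}^{(p)},
\qquad h_m=(q,q^{p+1},\eta q^p,\xi)_m>0,
$$

with $B_m$ real and the last term absent for $m=0$. Favard's theorem therefore gives a probability measure $\mu_p$ on $\mathbb R$ with

$$
\int L_i^{(p)}L_j^{(p)}\,d\mu_p=\delta_{ij}\,h_i .
\tag{2.2}
$$

The big $q$-Jacobi polynomials that we need are, for $0\le n\le l$ and $r>0$,

$$
P^{(n,n)}_{l-n}(y;r,1;q)=\sum_{j=0}^{l-n}\frac{(q^{n-l},q^{l+n+1},q^{n+1}y/r)_j}{(q,q^{n+1},-q^{n+1}/r)_j}\,q^j .
$$

A different normalisation is more convenient. For $\zeta\in\{\xi,\eta\}$ and $0\le n\le l$ put

$$
A_k^\zeta=\frac{(q^{-l},q^{l+1})_k\,q^k}{(q,\zeta)_k},\qquad
f_n^\zeta(u)=\sum_{k=n}^l A_k^\zeta\,\frac{(\zeta q^nu)_{k-n}}{(q)_{k-n}} .
$$

Then $A_n^\zeta\ne0$, and setting $k=n+j$ shows that

$$
f_n^\xi(u)=A_n^\xi\,P^{(n,n)}_{l-n}(-u;q^{2\tau},1;q),\qquad
f_n^\eta(v)=A_n^\eta\,P^{(n,n)}_{l-n}(-v;q^{2\sigma},1;q).
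\tag{2.3}
$$

Finally, put

$$
w^\zeta(u)=(1-u)(1-\zeta u/q),\qquad \lambda_k=q^{-k}(1-q^{k-l})(1-q^{k+l+1}).
$$

Then $\lambda_l=0$, and directly from the definitions

$$
\frac{A_{k+1}^\zeta}{A_k^\zeta}=\frac{q^{k+1}\lambda_k}{(1-q^{k+1})(1-\zeta q^k)}\quad(0\le k<l),\qquad
\lambda_k-\lambda_n=q^{-k}(1-q^{k-n})(1-q^{k+n+1}).
\tag{2.4}
$$

## 3. Contiguous relations and a connection formula

We twice use the identity

$$
\frac{(qy)_k-(y)_k}{(q)_k}=y\,\frac{(qy)_{k-1}}{(q)_{k-1}}\qquad(k\ge1),
\tag{3.1}
$$

whose left side is zero for $k=0$. It follows on taking out the factor $(qy)_{k-1}$.

The first result is the case $d=0$ of a contiguous relation for the Askey–Wilson polynomials; see [7, Remark 3.6].

**Proposition 3.1.** *For $j,p\in\mathbb Z_+$,*

$$
\psi_1(aq^p)\,L_j^{(p+1)}=w^\eta(q^{j+p+1})\,L_j^{(p)}-aq^p\,L_{j+1}^{(p)} .
\tag{3.2}
$$

*Proof.* By (2.1), $L_j^{(p)}=(aq^p)^{-j}(q^{p+1},\eta q^p)_j\,R_j^{(p)}$, where

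$$
R_j^{(p)}=\sum_{k\ge0}\frac{(q^{-j})_k\,q^k}{(q,q^{p+1},\eta q^p)_k}\,\psi_k(aq^p).
$$

Apply (3.1) with $y=q^{-j-1}$, and use $\psi_k(aq^p)=\psi_1(aq^p)\psi_{k-1}(aq^{p+1})$. This gives

$$
R_j^{(p)}-R_{j+1}^{(p)}=\frac{q^{-j}\,\psi_1(aq^p)}{(1-q^{p+1})(1-\eta q^p)}\,R_j^{(p+1)} .
$$

Multiply by $(aq^p)^{-j}(q^{p+1},\eta q^p)_{j+1}$. ∎

Next come the forward and backward shift relations of the big $q$-Jacobi polynomials, cf. [4, §14.5].

**Proposition 3.2.** *For $\zeta\in\{\xi,\eta\}$ and $0\le n<l$,*

$$
f_n^\zeta(qu)-f_n^\zeta(u)=\zeta q^nu\,f_{n+1}^\zeta(u),
\tag{3.3}
$$

$$
w^\zeta(u)f_{n+1}^\zeta(u/q)-w^\zeta(q^{n+1}u)f_{n+1}^\zeta(u)=\lambda_n\,u\,f_n^\zeta(u).
\tag{3.4}
$$

*Proof.* Formula (3.3) is (3.1) with $y=\zeta q^nu$, applied term by term.

For (3.4), drop the superscripts and put $e_k=(\zeta q^nu)_{k-n}/(q)_{k-n}$, so that $f_n(u)=\sum_{k=n}^lA_ke_k$. The left side of (3.4) is

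$$
\sum_{k=n+1}^lA_ke_{k-1}\Bigl[(1-u)(1-\zeta u/q)-(1-q^{n+1}u)(1-\zeta q^{k-1}u)\Bigr].
$$

Multiplying out shows that the bracket equals

$$
uq^{-k}\Bigl[(1-q^k)(1-\zeta q^{k-1})-(1-q^{k+n+1})(1-\zeta q^{k-1}u)\Bigr].
$$

Since $(1-\zeta q^{k-1}u)e_{k-1}=(1-q^{k-n})e_k$, the relations (2.4) turn the sum into

$$
u\sum_{k=n+1}^l\Bigl(\lambda_{k-1}A_{k-1}e_{k-1}-\lambda_kA_ke_k+\lambda_nA_ke_k\Bigr).
$$

The first two terms telescope to $\lambda_nA_ne_n$, because $\lambda_l=0$. The total is $\lambda_nuf_n(u)$. ∎

The induction will start from a special case of the connection formula of Askey and Wilson [2, §6].

**Proposition 3.3.** *For $p\in\mathbb Z_+$,*

$$
Q=\sum_{n=0}^l\beta_n\,f_n^\eta(q^p)\,L_n^{(p)},\qquad
\beta_n=c^{-l}(q,\xi,\eta)_l\,\frac{(-c)^nq^{\binom n2}}{(q,\xi)_n}.
\tag{3.5}
$$

*Proof.* Put

$$
X_k=\frac{\psi_k(c)}{(q,\xi,\eta q^p)_k},\qquad
Y_n=\frac{(-c)^nq^{\binom n2}}{(q,\xi,\eta q^p)_n}\,L_n^{(p)} .
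$$

By symmetry we may take $c$ as the first parameter in (2.1), both for $Q$ and for $L_n^{(p)}$. With $(q^{-n})_k=(-1)^kq^{\binom k2-nk}(q)_n/(q)_{n-k}$, this gives

$$
Q=c^{-l}(q,\xi,\eta)_l\sum_{k=0}^lA_k^\eta\,(\eta q^p)_k\,X_k,\qquad
Y_n=\sum_{k=0}^n\frac{(-1)^{n-k}q^{\binom{n-k}2}}{(q)_{n-k}}\,X_k .
$$

By Euler's identity [3, §1.3], the power series $\sum_i(-y)^iq^{\binom i2}/(q)_i$ and $\sum_iy^i/(q)_i$ have product $1$. Hence $X_k=\sum_{n=0}^kY_n/(q)_{k-n}$. Substitute this in the formula for $Q$, and use $(\eta q^p)_k=(\eta q^p)_n(\eta q^{n+p})_{k-n}$. ∎

## 4. Addition formula

For fixed $p$ the $L_j^{(p)}$ form a basis of the polynomials in $x$. So there are unique numbers $C_n(m,p)$ with

$$
Q\,L_m^{(p)}=\sum_{n\ge-m}C_n(m,p)\,L_{m+n}^{(p)} .
\tag{4.1}
$$

Comparing degrees and leading coefficients gives $C_n(m,p)=0$ for $n>l$, and $C_l(m,p)=(q^{l+1})_l$.

Multiply (3.2) with $j=m$ by $Q$, and expand all three products by (4.1). On the left, apply (3.2) again to each term. For $n\ge0$, the coefficients of $L_{m+n+1}^{(p)}$ on the two sides give

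$$
w^\eta(q^{m+n+p+2})\,C_{n+1}(m,p+1)-aq^p\,C_n(m,p+1)
=w^\eta(q^{m+p+1})\,C_{n+1}(m,p)-aq^p\,C_n(m+1,p).
$$

Put $u=q^m$ and $v=q^{m+p+1}$. Since $ab=q$, we have $1/(aq^p)=bu/v$, and we arrive at the recursion

$$
C_n(m+1,p)=C_n(m,p+1)+\frac{bu}{v}\Bigl[w^\eta(v)\,C_{n+1}(m,p)-w^\eta(q^{n+1}v)\,C_{n+1}(m,p+1)\Bigr].
\tag{4.2}
$$

The bracket has exactly the shape of (3.4). This is what makes the coefficients factorise.

**Theorem 4.1** (Koelink [5, Theorem 4.1]). *For $l,m,p\in\mathbb Z_+$, $\sigma,\tau\in\mathbb R$ and $x\in\mathbb C$,*

$$
\begin{aligned}
Q\,L_m^{(p)}={}&\sum_{n=0}^lD_n\,P^{(n,n)}_{l-n}(-q^m;q^{2\tau},1;q)\,P^{(n,n)}_{l-n}(-q^{m+p};q^{2\sigma},1;q)\,L_{m+n}^{(p)}\\
&+\sum_{n=1}^lD_n\,(q^m,q^{m+p},-q^{m+p-2\sigma},-q^{m-2\tau};q^{-1})_n\\
&\qquad\quad\times P^{(n,n)}_{l-n}(-q^{m-n};q^{2\tau},1;q)\,P^{(n,n)}_{l-n}(-q^{m+p-n};q^{2\sigma},1;q)\,L_{m-n}^{(p)},
\end{aligned}
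$$

*where*

$$
D_n=(-q^{2\sigma-l},-q^{2\tau-l};q)_{l-n}\,\frac{(q^{l-n+1};q)_n}{(q;q)_n}\,(q^{n+1};q)_l\;q^{\frac12(l-n)(l-n-2\sigma-2\tau)} .
$$

*The terms with $n>m$ in the second sum are zero, since they contain the factor $(q^m;q^{-1})_n=0$.*

*Proof.* Put $\gamma_n=D_n/(A_n^\xi A_n^\eta)$. By (2.3), the first sum in the theorem asserts that

$$
C_n(m,p)=\gamma_n\,f_n^\xi(q^m)\,f_n^\eta(q^{m+p})\qquad(0\le n\le l).
\tag{4.3}
$$

For $n=l$ this holds for all $m$ and $p$, both sides being $D_l=(q^{l+1})_l$. For $0\le n<l$ the definition of $D_n$ gives

$$
\frac{D_{n+1}}{D_n}
=\frac{q^{\,n-l+\frac12+\sigma+\tau}(1-q^{l-n})(1-q^{l+n+1})}{(1-q^{n+1})^2(1+q^{2\tau-n-1})(1+q^{2\sigma-n-1})}
=\frac{c\,q^{3n+2}\lambda_n}{(1-q^{n+1})^2(1-\xi q^n)(1-\eta q^n)} .
$$

Together with (2.4), this yields

$$
\lambda_n\gamma_{n+1}=cq^n\gamma_n\qquad(0\le n<l).
\tag{4.4}
$$

We prove (4.3) by induction on $m$, for all $n$ and $p$ at once.

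*The case $m=0$.* By (3.5) we must show that $\beta_n=\gamma_nf_n^\xi(1)$. This is true for $n=l$, because (4.3) holds there and $f_l^\eta=A_l^\eta\ne0$. Moreover, both sequences satisfy

$$
cq^n\,y_n=-(1-q^{n+1})(1-\xi q^n)\,y_{n+1}\qquad(0\le n<l).
$$

For $\beta_n$ this is clear from (3.5). For $\gamma_nf_n^\xi(1)$ it follows from (4.4) and from (3.4) at $u=1$, where $w^\xi(1)=0$. So the two sequences coincide.

*From $m$ to $m+1$.* Let $n<l$, and insert the induction hypothesis in (4.2). Using (3.4), then (4.4) with $bc=\xi$, and then (3.3), we find

$$
\begin{aligned}
C_n(m+1,p)
&=\gamma_nf_n^\xi(u)f_n^\eta(v)+\frac{bu}{v}\,\gamma_{n+1}f_{n+1}^\xi(u)\Bigl[w^\eta(v)f_{n+1}^\eta(v/q)-w^\eta(q^{n+1}v)f_{n+1}^\eta(v)\Bigr]\\
&=\Bigl[\gamma_nf_n^\xi(u)+b\,\lambda_n\gamma_{n+1}\,u\,f_{n+1}^\xi(u)\Bigr]f_n^\eta(v)\\
&=\gamma_n\Bigl[f_n^\xi(u)+\xi q^nu\,f_{n+1}^\xi(u)\Bigr]f_n^\eta(v)\\
&=\gamma_n\,f_n^\xi(qu)\,f_n^\eta(v).
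\end{aligned}
$$

Since $qu=q^{m+1}$ and $v=q^{m+1+p}$, this is (4.3) for $m+1$.

*The second sum.* For $1\le n\le m$, the orthogonality relations (2.2) give

$$
h_{m-n}\,C_{-n}(m,p)=\int Q\,L_m^{(p)}L_{m-n}^{(p)}\,d\mu_p=h_m\,C_n(m-n,p),
$$

and

$$
\frac{h_m}{h_{m-n}}=(q^m,q^{m+p},-q^{m+p-2\sigma},-q^{m-2\tau};q^{-1})_n .
$$

Thus $C_{-n}(m,p)$ vanishes for $n>l$, and for $n\le l$ it has the stated value by (4.3). ∎

**Remark 4.2.** In the statement printed in [5], the last big $q$-Jacobi polynomial has base $q^2$. This is a misprint left over from the substitution $q^2\mapsto q$ made there. The intended base is $q$, as above and as in [5, §6].

**Remark 4.3.** The recursion (4.2) holds with any polynomial in place of $Q$. The particular choice of $Q$ enters only through its leading term and the initial values (3.5). There is a classical analogue. The Fourier coefficients in $\phi$ of any smooth function of the argument on the left of (1.1) satisfy first-order relations linking $n$ to $n+1$, which express invariance under infinitesimal rotations. These are the ladder relations familiar from the theory of angular momentum. The proof above does not depend on this analogy.

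## 5. Product formula

By (2.2) and (4.1), the integral of $Q\,L_m^{(p)}L_{m+n}^{(p)}$ against $\mu_p$ is $h_{m+n}C_n(m,p)$. So (4.3) also gives the product formula [5, Corollary 5.1].

**Corollary 5.1.** *For $m,p\in\mathbb Z_+$ and $0\le n\le l$,*

$$
P^{(n,n)}_{l-n}(-q^m;q^{2\tau},1;q)\,P^{(n,n)}_{l-n}(-q^{m+p};q^{2\sigma},1;q)
=\frac{\int Q\,L_m^{(p)}L_{m+n}^{(p)}\,d\mu_p}{D_n\,(q,q^{1+p},-q^{1-2\tau},-q^{1+p-2\sigma};q)_{m+n}} .
$$

For the limit transitions to the little and big $q$-Legendre cases, and to (1.1) as $q\uparrow1$, see [5, Remark 4.3 and §6].

## References

1. R. Askey, *Orthogonal Polynomials and Special Functions*, CBMS-NSF Regional Conference Series in Applied Mathematics 21, SIAM, 1975.
2. R. Askey and J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 54 (1985), no. 319.
3. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, Cambridge University Press, 1990.
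4. R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
5. H. T. Koelink, *Addition formula for 2-parameter family of Askey–Wilson polynomials*, 1994, arXiv:math/9412224.
6. H. T. Koelink, *Addition formula for big $q$-Legendre polynomials from the quantum $SU(2)$ group*, Canad. J. Math. 47 (1995), 436–448; arXiv:math/9404225.
7. H. T. Koelink, *Addition formulas for $q$-special functions*, in *Special Functions, $q$-Series and Related Topics*, Fields Inst. Commun. 14, Amer. Math. Soc., 1997; arXiv:math/9506216.
8. T. H. Koornwinder, *The addition formula for little $q$-Legendre polynomials and the $SU(2)$ quantum group*, SIAM J. Math. Anal. 22 (1991), 295–301.
9. M. Rahman, *A simple proof of Koornwinder's addition formula for the little $q$-Legendre polynomials*, Proc. Amer. Math. Soc. 107 (1989), 373–381.
10. M. Rahman and Q. M. Tariq, *Addition formulas for $q$-Legendre-type functions*, Methods Appl. Anal. 6 (1999), 3–20.
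11. M. Rahman and A. Verma, *Product and addition formulas for the continuous $q$-ultraspherical polynomials*, SIAM J. Math. Anal. 17 (1986), 1461–1474.
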